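\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm e}
\newcommand{\Hf}{H_{\mathrm f}}
\newcommand{\ELL}{E_{\mathrm{LL}}}
\newcommand{\ELDA}{E_{\mathrm{LDA}}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\sF}{\mathsf F}
\newcommand{\sT}{\mathsf T}
\newcommand{\fS}{\mathfrak S}

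\begin{document}

\title[Self-energy of the Pauli--Fierz model]{The self-energy of the spinless Pauli--Fierz model:\\ uniform asymptotics and the second term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E_0(\alpha,\Lambda)$ be the ground state energy of a free spinless electron in the
Pauli--Fierz model with sharp cutoff $\Lambda$. Futakuchi recently showed that
$E_0\sim c_\alpha\alpha^{2/7}\Lambda^{12/7}$ when $\Lambda/\alpha$ and $\alpha^{5/2}\Lambda$ tend to infinity,
under a logarithmic side condition. We prove that $E_0$ equals the minimum of an explicit local
density functional up to a relative error $O((\alpha/\Lambda)^{1/7})$, with no other condition on the
parameters. This removes the side condition and describes the crossover to perturbation theory,
which is a sharp transition at a critical value of $\alpha^{5/2}\Lambda$. The error bound is optimal:
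for fixed $\alpha$ we prove
$E_0=c_\alpha\alpha^{2/7}\Lambda^{12/7}+d_\alpha\alpha^{3/7}\Lambda^{11/7}+o(\Lambda^{11/7})$ with an explicit
$d_\alpha>0$. The lower bound uses Gaussian domination, a div--curl inequality, and a
Born--Oppenheimer bound obtained by propagating Gaussian states of the field.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}
Consider the Hamiltonian
\[
 H=\tfrac12\bigl(p+eA_\Lambda(x)\bigr)^2+\Hf,\qquad e=\sqrt{4\pi\alpha},
\]
of a spinless electron coupled to the photon modes $|k|\le\Lambda$, without normal ordering. Write
$E_0=\inf\sigma(H)$, and let $\ELL\ge E_0$ be the lowest energy of product states. First order
perturbation theory predicts $E_0\approx\alpha\Lambda^2/2\pi$. Lieb and Loss \cite{LL} showed that for large
$\Lambda$ the energy lies instead between multiples of $\alpha^{1/2}\Lambda^{3/2}$ and $\alpha^{2/7}\Lambda^{12/7}$.
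Futakuchi \cite[Theorem~1.1]{F1} proved that $E_0=(1+o(1))c_\alpha\alpha^{2/7}\Lambda^{12/7}$, with the absolute
constant $c_\alpha=0.99338\ldots$, provided that
\begin{equation}\label{eq:old}
 \Lambda/\alpha\to\infty,\qquad\alpha^{5/2}\Lambda\to\infty,\qquad\log(2+\alpha)=o\bigl((\Lambda/\alpha)^{1/21}\bigr).
\end{equation}
This leaves three questions: whether the last condition is needed, what happens when
$\alpha^{5/2}\Lambda$ stays bounded, and how large the remainder is. We answer all three.

\subsection{Main results}
Put $T(\phi):=\frac12\|\nabla\phi\|_2^2$. Infima over $\phi$ or $u$ always run over non-negative functions in
$H^1(\R^3)$ of $L^2$ norm one. The local density energy is
\[
 \ELDA:=\inf_\phi\Bigl\{T(\phi)+\int_{\R^3}dx\int_{|k|<\Lambda}\frac{dk}{(2\pi)^3}
 \Bigl(\sqrt{|k|^2+e^2\phi(x)^2}-|k|\Bigr)\Bigr\}.
\]
We use the parameters
\[
 \mu:=e^2/\Lambda,\qquad\ell:=\mu^{-1/7},\qquad\Xi:=e^2\ell^2=(e^5\Lambda)^{2/7},\qquad\eps:=\min\{\ell^{-1},e\};
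\]
$\ell$ and $\Xi$ agree with those of \cite{F1} up to constant factors. By scaling,
$\ELDA=\Lambda^2\ell^{-2}\cE(\Xi)$, where
\[
 \cE(\Xi):=\inf_u\Bigl\{T(u)+\int dx\int_{|k|<1}\frac{dk}{(2\pi)^3}
 \Bigl(\sqrt{\Xi^{-2}|k|^2+u(x)^2}-\Xi^{-1}|k|\Bigr)\Bigr\}.
\]

\begin{theorem}\label{thm:uniform}
There are absolute constants $\eps_0,C>0$ such that for all $\alpha,\Lambda>0$ with $\eps\le\eps_0$,
\[
 1-C\eps^{21/20}\ \le\ \frac{E_0}{\ELDA}\ \le\ \frac{\ELL}{\ELDA}\ \le\ 1+C\eps .
\]
\end{theorem}

For $\Xi=\infty$ the functional is $T(u)+\beta\|u\|_1$ with $\beta:=1/6\pi^2$, and $c_\alpha=(4\pi)^{2/7}\cE(\infty)$.
Its minimizer is the optimizer of Nash's inequality \cite{CL}, \cite[Proposition~B.1]{F1}:
\[
 u_*(x)=\frac{t^{3/2}U(tx)}{\|U\|_2},\qquad U(x)=\Bigl(1-\frac{\sin|x|}{|x|\cos x_1}\Bigr)\mathbf 1_{|x|\le x_1},
 \qquad t^{7/2}=\beta\|U\|_2,
\]
where $x_1$ is the smallest positive solution of $\tan x=x$. Define
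\[
 \mathsf j(s,t):=s\log\frac{2s}{s+t}+t\log\frac{2t}{s+t},\qquad
 b_*:=\frac1{8\pi^4}\iint\frac{\mathsf j(u_*(x),u_*(y))}{|x-y|^4}\,dx\,dy,\qquad d_\alpha:=(4\pi)^{3/7}b_* .
\]
We have $0<\mathsf j(s,t)\le2(\sqrt s-\sqrt t)^2$ for $s\ne t$, and $\sqrt{u_*}$ is Lipschitz with compact support.
Hence $d_\alpha$ is a finite, positive absolute constant.

\begin{theorem}\label{thm:second}
If $\Lambda/\alpha\to\infty$ and $\alpha^6\Lambda\to\infty$, in particular if $\alpha$ is fixed and $\Lambda\to\infty$, then
\[
 E_0=c_\alpha\,\alpha^{2/7}\Lambda^{12/7}+\bigl(d_\alpha+o(1)\bigr)\,\alpha^{3/7}\Lambda^{11/7}.
\]
The same expansion holds for $\ELL$.
\end{theorem}

So the error $C\eps$ in Theorem~\ref{thm:uniform} has the right order, and correlations between the
electron and the field affect neither of the first two terms.

\begin{corollary}\label{cor:main}
There is an absolute constant $\Xi_c\in(0,\infty)$ such that the following holds as $\Lambda/\alpha\to\infty$.
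\begin{enumerate}
\item[(i)] If $\alpha^{5/2}\Lambda\to\infty$, then
$E_0=c_\alpha\alpha^{2/7}\Lambda^{12/7}\bigl(1+O\bigl((\alpha/\Lambda)^{1/7}+(\alpha^{5/2}\Lambda)^{-2/7}\bigr)\bigr)$.
\item[(ii)] If $\Xi\to\xi\in[0,\Xi_c]$, then $E_0/(\alpha\Lambda^2/2\pi)\to1$.
\item[(iii)] If $\Xi\to\xi\in(\Xi_c,\infty)$, then $E_0/(\alpha\Lambda^2/2\pi)\to8\pi^2\cE(\xi)/\xi<1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:uniform} with Lemma~\ref{lem:LDA}(a),(d), noting that
$\Lambda^2\ell^{-2}\Xi/8\pi^2=\alpha\Lambda^2/2\pi$ and $\cD(1/\Xi)\le\cE(\Xi)\le\cE(\infty)$.
\end{proof}

\subsection{Background}
The local density picture is due to Lieb and Loss \cite{LL}. Bach and Hach \cite{BH} studied $\ELL$
and introduced the functional $T+\beta\|\cdot\|_1$; their constant is discussed in \cite[Appendix~A]{F1}.
Quasi-free approximations are treated in \cite{BBM,BHe}. The closest result to ours is that of \cite{F1},
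which is applied to the effective mass in \cite{F2}. It gives the upper bound with relative error
$O(\ell^{-1/2})$, and proves the lower bound by a Hardy inequality in field space and a magnetic
Neumann estimate on cubes. From \cite{F1} we use only scaling, IMS localization and the
description of $u_*$.

Several of our tools have earlier sources. The path integral is due to Hiroshima \cite{Hi1}; see
\cite{Hi2} for Gaussian bounds on the field in related ground states. Lemma~\ref{lem:curl} exploits the
div--curl structure of \cite{CLMS}, which was applied to first order terms in \cite{MV}.
Section~\ref{sec:BO} plays the role that \cite{DV,LT} play for the polaron, and its recursion for
Gaussian states is that of a Kalman filter. The upper bound is of Berezin--Lieb type, as in \cite{F1}.
The constant $b_*$ is Widom's surface coefficient \cite{Wi}, and Lemma~\ref{lem:szego} follows the
methods of Kac \cite{Kac} and of Laptev and Safarov \cite{LS}. Sobolev \cite{So} treats non-smooth test
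functions such as the square root for smooth scalar symbols. Our symbols are neither smooth nor
scalar, so we prove what we need.

\subsection{Scope}
Spin and smooth cutoffs are not considered. For $\Lambda\ge1$, the parameter $\eps$ is small exactly when
$\alpha/\Lambda$ is small. We do not treat $\alpha\gtrsim\Lambda\ge1$, where the electron is confined to a length
comparable to or below the cutoff wavelength. The coefficient of the second term is determined only
for $\alpha^6\Lambda\to\infty$. We do not claim that the exponent $21/20$ is optimal.

\subsection{Organization}
Section~\ref{sec:strategy} outlines the argument and Section~\ref{sec:model} sets up the functionals.
Section~\ref{sec:upper} treats product states. Sections~\ref{sec:para} and~\ref{sec:BO} reduce $E_0$ to product
states. Section~\ref{sec:surface} computes the second term, and Section~\ref{sec:proof} concludes.

\section{Strategy of the proof and heuristics}\label{sec:strategy}

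This section is only a guide. Measure lengths in units of $1/\Lambda$ and energies in units of
$\Lambda^2$. The ground state energy is then of order $\eps^2$, and the second term is of order $\eps^3$.
We aim at a lower bound with errors $O(\eps^{61/20})$.

\emph{Step 1 (a photon mass).} Raising the photon frequencies lowers the energy. We add a mass which
changes the local density energy by only $O(\eps^{61/20})$, but makes the vacuum fluctuations of the
field small. By Gaussian domination they are also small in the interacting state, so large fields
can be neglected.

\emph{Step 2 (the paramagnetic term).} Write the vector potential as $\curl G$. The term $p\cdot A$ then
costs at most $2\int|G|^2|\nabla|\psi||^2$. We absorb this by lowering the kinetic energy slightly at high
momenta.

\emph{Step 3 (Gaussian states).} The remaining model maps Gaussian wave functions of the field to
mixtures of such functions. In each time step the norm decays at a rate given by the energy of a
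product state.

\emph{Step 4 (semiclassics).} The product state energy is the local density energy plus a positive
contribution from the sphere $|k|=\Lambda$. This contribution is the second term.

\section{The model and the comparison functional}\label{sec:model}

Throughout, $C$ and $c$ are positive absolute constants, $\fS_q$ is the Schatten class, and $\eps$ is
small.

\subsection{The Hamiltonian}
As in \cite{F1},
\[
 A_\Lambda(x)=\sum_{r=1,2}\int_{|k|\le\Lambda}\frac{\epsilon_r(k)}{(2\pi)^{3/2}\sqrt{2|k|}}
 \bigl(\ee^{ik\cdot x}a(k,r)+\ee^{-ik\cdot x}a^*(k,r)\bigr)dk,
\]
and $H$ is defined by its quadratic form. Let $P_\perp(k)=1-\hat k\hat k^{\mathsf T}$, and let $\Pi$ be the
projection in $L^2(\R^3;\mathbb C^3)$ with symbol $\mathbf 1_{|k|<1}P_\perp(k)$. A \emph{dispersion} is a function
$\omega(k)=\bar\omega|k|+m$ with $\bar\omega,m\ge0$. For $\omega\ne0$ let $a(x)$ be the centred, smooth, divergence free
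Gaussian field with covariance $\mu\Pi/2\omega$. Identify Fock space with $L^2$ of its law, and set
\[
 h_\omega:=\tfrac12(p+a(x))^2+\Hf^\omega,\qquad\Hf^\omega:=d\Gamma(\omega).
\]
After scaling \cite[Lemma~3.5]{F1} and removal of the uncoupled modes,
\[
 E_0=\Lambda^2\inf\sigma(h_{\omega_0}),\qquad\omega_0(k):=|k|/\Lambda .
\]

\subsection{The quadratic field problem}
For a bounded operator $B\ge0$ and a Hilbert--Schmidt operator $X$ define
\[
 \sF(B,X):=\frac1\pi\int_0^\infty\log\det\bigl(1+X(z^2+B^2)^{-1}X^*\bigr)\,dz .
\]

\begin{lemma}\label{lem:F}
(a) $\sF$ decreases in $B^2$, and it is increasing and subadditive in $X^*X$. Moreover
$\sF(B+m,X)\uparrow\sF(B,X)$ as $m\downarrow0$, $\sF(B,tX)\le t^2\sF(B,X)$ for $t\ge1$, $\sF(0,X)=\|X\|_{\fS_1}$, and
$\sF(B,X)\le\frac12\sup_{m>0}\Tr X(B+m)^{-1}X^*$.

(b) If $B\ge m>0$, then, with $M\ge0$ ranging over the trace class,
\[
 \sF(B,X)=\Tr\bigl[(B^2+X^*X)^{1/2}-B\bigr]=\min_M\tfrac12\Tr\bigl[M(B+M)^{-1}M+X(B+M)^{-1}X^*\bigr].
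\]

(c) $\sF$ is convex in $X$, and $\sF(B,X+X')\le\sF(B,X)+\|X'\|_{\fS_1}$.
\end{lemma}

\begin{proof}
Part (a) follows from $\det(1+R+R')\le\det(1+R)\det(1+R')$ and $\log\det(1+R)\le\Tr R$ for $R,R'\ge0$, and from
concavity of the logarithm. For the first identity in (b), replace $X^*X$ by $sX^*X$ and differentiate
in $s$. For the second, let $M_0:=(B^2+X^*X)^{1/2}-B\ge0$. The quantity to be minimized equals
$\Tr M_0+\frac12\Tr(M-M_0)(B+M)^{-1}(M-M_0)$. Convexity follows from (b), the joint convexity of
$(X,S)\mapsto XS^{-1}X^*$, and the limit $m\downarrow0$. Finally, convexity and (a) give
$\sF(B,X+X')\le(1-s)^{-1}\sF(B,X)+\|X'\|_{\fS_1}$ for $0<s<1$.
\end{proof}

Let $\omega\ge m>0$, and let $M\ge0$ be a real trace class operator on $\operatorname{Ran}\Pi$. The \emph{Gaussian state}
$\psi_M$ is the normalized multiple of $\exp(-\langle a,Ma\rangle/2\mu)$. In this state $a$ has covariance
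$\frac\mu2(\omega+M)^{-1}$. Hence, for a finite positive measure $L$ on $\R^3$,
\begin{equation}\label{eq:gauss}
 \langle\Hf^\omega\rangle=\tfrac14\Tr M(\omega+M)^{-1}M,\qquad
 \Bigl\langle\tfrac12\int|a|^2dL\Bigr\rangle=\tfrac\mu4\Tr(\omega+M)^{-1}\Pi L\Pi .
\end{equation}
Define
\[
 P(\omega):=\inf_\phi\bigl\{T(\phi)+\tfrac12\sF(\omega,\sqrt\mu\,\phi\Pi)\bigr\}.
\]
The paramagnetic term vanishes in $\phi\otimes\psi_M$. By \eqref{eq:gauss} and Lemma~\ref{lem:F}(b), $P(\omega)$ is therefore
the lowest energy of these states. It follows that
\begin{equation}\label{eq:trial}
 E_0\le\ELL\le\Lambda^2P(\omega_0).
\end{equation}
Indeed, use the optimal Fock vectors for $\omega_0+m$ as trial states for $\omega_0$. Their field energies are
bounded, and $d\Gamma(\omega_0)\le d\Gamma(\omega_0+m)$. As $m\downarrow0$ the form factors converge in the norm
$\|(1+\omega_0^{-1/2})\,\cdot\,\|$, which controls the field relative to $d\Gamma(\omega_0)^{1/2}+1$.

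\subsection{The local density functional}
Substitute $\phi=\ell^{-3/2}u(\cdot/\ell)$ and $\omega=\ell^{-5}\varpi$, so that $\omega_0$ becomes $\varpi_0=|k|/\Xi$. Let $\Pi_\ell$ have
the symbol $\mathbf 1_{|p|<\ell}P_\perp(p)$, and evaluate $\varpi$ at $k=p/\ell$. Then
\[
 \ell^2P(\omega)=\cP_\ell(\varpi):=\inf_u\bigl\{T(u)+\tfrac12\ell^{-3}\sF(\varpi,u\Pi_\ell)\bigr\}.
\]
With $y_z(t):=\sqrt{z^2+t}-z$, put
\[
 f_\varpi(t):=\int_{|k|<1}\frac{y_{\varpi(k)}(t)}{(2\pi)^3}\,dk,\qquad
 \cD(\varpi):=\inf_u\Bigl\{T(u)+\int f_\varpi(u^2)\Bigr\},\qquad D(\omega):=\ell^{-2}\cD(\varpi).
\]
Thus $\cE(\Xi)=\cD(\varpi_0)$ and $\ELDA=\Lambda^2D(\omega_0)$. Both $\cP_\ell$ and $\cD$ decrease when $\varpi$ increases.

\begin{lemma}\label{lem:LDA}
(a) $\cE$ is continuous and non-decreasing. There is $\Xi_c\in(0,\infty)$ such that $\cE(\Xi)=\Xi/8\pi^2$ for
$\Xi\le\Xi_c$ and $\cE(\Xi)<\Xi/8\pi^2$ for $\Xi>\Xi_c$.

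(b) $\cD(\varpi_0+\delta)^{-1}\le\cD(\varpi_0)^{-1}+C\delta$ for all $\delta>0$.

(c) For $\Xi_c<\Xi<\infty$, the problem $\cE(\Xi)$ has a minimizing sequence with $\|u\|_1+\|\Delta u\|_{\mathcal M}\le C$,
where $\|\cdot\|_{\mathcal M}$ is the total variation norm.

(d) For a constant dispersion $\delta$, $\cD(\delta)\ge\cE(\infty)-C\delta$. If $\delta_n\to0$ and the normalized functions
$u_n\ge0$ satisfy $T(u_n)+\beta\int y_{\delta_n}(u_n^2)\to\cE(\infty)$, then suitable translates of $u_n$ converge to $u_*$
in $H^1$.
\end{lemma}

\begin{proof}
(a) Let $\mathsf g(t):=t/8\pi^2-f_{|k|}(t)$, which is positive for $t>0$. Since
$t/2z-y_z(t)\le Ct^{1+\theta}z^{-1-2\theta}$, we have $\mathsf g(t)\le C_\theta t^{1+\theta}$ for $0\le\theta<1$. The substitution
$u=\Xi^{-1}v(\Xi^{-2/3}\cdot)$ gives
\[
 \frac{\cE(\Xi)}\Xi=\frac1{8\pi^2}+\inf_v\Bigl\{\Xi^{-7/3}T(v)-\int\mathsf g(v^2)\Bigr\}.
\]
The infimum is at most $0$, by spreading out $v$. It is negative exactly when $\Xi>\Xi_c$, where
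$\Xi_c^{-7/3}:=\sup_v\int\mathsf g(v^2)/T(v)$. This supremum is finite because $\int v^{10/3}\le CT(v)$. As $\cE$ is
non-decreasing and $\cE/\Xi$ is non-increasing, $\cE$ is continuous.

(b) Let $\varpi=\varpi_0+m$ and $w:=\varpi|_{|k|=1}$. Since $w|k|\le\varpi\le w$ on the ball,
\begin{equation}\label{eq:fsize}
 f_\varpi(t)\asymp\frac t{\sqrt{w^2+t}},\qquad f_\varpi'(t)\asymp\frac1{\sqrt{w^2+t}} .
\end{equation}
Also $0\le-\partial_zy_z(t)\le t/(z^2+t)$, so $f_\varpi(t)-f_{\varpi+s}(t)\le Cst/(w^2+t)$. For a large absolute constant $C_1$
and $0<s\le w/C_1$, put $v:=u-C_1su/\sqrt{w^2+u^2}$. Then $0\le v\le u$, $|\nabla v|\le|\nabla u|$, and
\[
 \frac{C_1su^2}{\sqrt{w^2+u^2}}\le u^2-v^2\le\frac{2C_1su^2}{\sqrt{w^2+u^2}} .
\]
The left inequality, concavity and \eqref{eq:fsize} give $f_\varpi(v^2)\le f_{\varpi+s}(u^2)$. The right one gives
$\|v\|_2^2\ge1-Cs\cI$, where $\cI:=T(u)+\int f_{\varpi+s}(u^2)$. By concavity again,
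$\cI\ge\|v\|_2^2\,\cD(\varpi)$. Hence $\cD(\varpi+s)^{-1}\le\cD(\varpi)^{-1}+Cs$, and we iterate.

(c) Write $f=f_{\varpi_0}$. Let $u\ge0$ minimize the functional among normalized functions in $H^1_0$ of a large
ball. By (a) we may assume that its energy $\cI$ is less than $f'(0)=\Xi/8\pi^2$. After extension by zero,
the Euler--Lagrange equation gives
\[
 -\tfrac12\Delta u+f'(u^2)u\le\lambda u\ \text{ on }\R^3,\qquad
 0\le\lambda=\cI-\int\bigl(f(u^2)-u^2f'(u^2)\bigr)\le C .
\]
Thus $u\le\ee^\lambda\ee^{\Delta/2}u\le C$. Since $\int\Delta u=0$, we also get $\|\Delta u\|_{\mathcal M}\le4\lambda\|u\|_1$ and
$\int(f'(u^2)-\lambda)u\le0$. It now suffices to find $c$ with $f'(t)\ge\lambda+c$ for $t\le c^2$, for then
$c\int_{u\le c}u\le\lambda\int_{u>c}u\le\lambda/c$.

If $\Xi$ exceeds a large absolute constant $\Xi_1$, this follows from \eqref{eq:fsize}. If $\Xi\le\Xi_1$, then
$\cI<f'(0)$ implies $T(u)<C\int u^{7/2}\le CT(u)^{9/8}$. Hence $\int u^{7/2}\ge c$, and so $\int u^4\ge c$. Since
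$f(t)-tf'(t)\ge ct^2$ on the range of $u^2$, we obtain $\lambda\le f'(0)-c$. The claim follows because $f'$ is
continuous at $0$, uniformly in $\Xi\in[\Xi_c,\Xi_1]$.

(d) Let $\cI:=T(u)+\beta\int y_\delta(u^2)$ and $v:=(u-\delta)_+$. Then $v\le y_\delta(u^2)$ and $u^2-v^2\le4\delta y_\delta(u^2)$, so
\[
 \cI\ge T(u-v)+T(v)+\beta\|v\|_1\ge T(u-v)+\cE(\infty)\|v\|_2^2,\qquad\|v\|_2^2\ge1-C\delta\cI .
\]
This proves the first claim. For the second, it shows that $u_n-v_n\to0$ in $H^1$ and that $v_n$ is
minimizing for $\cE(\infty)$. The $v_n$ are bounded in $H^1\cap L^1$, so by Lions' lemma a subsequence of
translates has a weak limit of mass $\theta>0$. The minimum at mass $\theta$ is $\theta^{5/7}\cE(\infty)$. The
Brezis--Lieb lemma therefore gives $\theta^{5/7}+(1-\theta)^{5/7}\le1$, that is, $\theta=1$. Hence the subsequence
converges in $H^1$ to a minimizer. The symmetric decreasing rearrangement of this minimizer is $u_*$
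\cite{CL}, \cite[Proposition~B.1]{F1}. Since $\nabla u_*\ne0$ where $0<u_*<\max u_*$, the minimizer is a
translate of $u_*$ by the equality case of the P\'olya--Szeg\H o inequality \cite{BZ}.
\end{proof}

Parts (a) and (b) give
\begin{equation}\label{eq:Dmass}
 D(\omega_0)\asymp\eps^2,\qquad D(\omega_0+\mu s)\ge D(\omega_0)-Cs\,\eps^4\quad(s\ge0).
\end{equation}

\section{The field energy in a fixed density and the upper bound}\label{sec:upper}

\begin{proposition}\label{prop:GT}
$P(\omega)\ge D(\omega)$ for every dispersion $\omega$.
\end{proposition}

\begin{proof}
Fix $z>0$ and let $\mathsf A:=z^2+\omega^2$. It suffices to prove
\begin{equation}\label{eq:GT}
 \log\det(1+v\Pi\mathsf A^{-1}v)\ge2\int dx\int_{|k|<1}\frac{dk}{(2\pi)^3}\log\Bigl(1+\frac{v(x)^2}{\mathsf A(k)}\Bigr)
\end{equation}
for $v\in L^2$, and then to integrate over $z$. By monotonicity we may take $v$ bounded with compact
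support. Consider first a torus of side $R$, on which $\Pi$ has finite rank (we omit $k=0$). The
Golden--Thompson inequality holds in the form
\[
 \Tr_{\operatorname{Ran}\Pi}\ee^{-t(\mathsf A+\Pi v^2\Pi)}\le\Tr\,\Pi\ee^{-t\mathsf A}\ee^{-tv^2}
 =\frac2{R^3}\sum_{0<|k|<1}\int\ee^{-t(\mathsf A(k)+v(x)^2)}dx .
\]
Indeed, take $X=\Pi\ee^{-t\mathsf A/n}$ and $Y=\ee^{-tv^2/n}$ in the Lieb--Thirring trace inequality
$\Tr(X^{1/2}YX^{1/2})^n\le\Tr X^nY^n$, and let $n\to\infty$. The formula
$\log(s'/s)=\int_0^\infty(\ee^{-ts}-\ee^{-ts'})\,dt/t$ now yields \eqref{eq:GT} with a Riemann sum in $k$. As $R\to\infty$ the
kernel of $\Pi\mathsf A^{-1}$ converges locally uniformly. So the positive operators $v\Pi\mathsf A^{-1}v$ converge in $\fS_2$
together with their traces, hence in $\fS_1$, and the determinants converge.
\end{proof}

The next lemma is a simple form of the Birman--Solomyak estimate.

\begin{lemma}\label{lem:BS}
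Let $0<q\le1$ and $R>0$. Tile position space by cubes $\square$ of side $1/R$ and momentum space by cubes $\square'$ of
side $R$. Then, for a matrix symbol $\zeta$,
\[
 \|v\,\zeta(p)\|_{\fS_q}^q\le C_q\sum_\square\sup_\square|v|^q\,\sum_{\square'}\sup_{\square'}|\zeta|^q .
\]
If $\hat v$ is supported in $|p|\le R$, the same bound holds for $[\zeta(p),v]$, with $\sup_{\square'}|\zeta|$ replaced by the
oscillation of $\zeta$ on the tripled cube $3\square'$.
\end{lemma}

\begin{proof}
The operator $\mathbf 1_\square(x)\mathbf 1_{\square'}(p)$ has the entire kernel $\ee^{ix\cdot p}$ on a product of cubes, so it lies in
$\fS_q$. Its singular values do not depend on the cubes or on $R$. Now use the triangle inequality for
$\|\cdot\|_{\fS_q}^q$. For the commutator, note that $v\mathbf 1_{\square'}(p)=\mathbf 1_{3\square'}(p)v\mathbf 1_{\square'}(p)$, and subtract a value of $\zeta$ on
each $\square'$.
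\end{proof}

\begin{proposition}\label{prop:upper}
$P(\omega_0)\le D(\omega_0)+C\eps^3$.
\end{proposition}

\begin{proof}
If $\Xi\le\Xi_c$, Lemma~\ref{lem:F}(a) gives $\cP_\ell(\varpi_0)\le\Xi/8\pi^2=\cE(\Xi)$. Let $\Xi>\Xi_c$. Then $\eps\asymp1/\ell$, and we must
show $\cP_\ell(\varpi_0)\le\cE(\Xi)+C/\ell$. Take $u$ from Lemma~\ref{lem:LDA}(c) and put $r:=\ell^{-1/2}$.

\emph{Step 1 (coherent states).} Fix a real, radial, normalized Schwartz function $\varphi_1$ with $\hat\varphi_1$
supported in the unit ball. Let $\varphi:=\ell^{3/4}\varphi_1(\ell^{1/2}\cdot)$ and $\varphi_{x,k}(y):=\ee^{i\ell k\cdot y}\varphi(y-x)$. Let $\Pi'$ be the
part of $\Pi_\ell$ with $3r<|k|<1$, where $k=p/\ell$, and set
\[
 \Phi(b):=\Pi'\Bigl(\iint b(x,k)\,|\varphi_{x,k}\rangle\langle\varphi_{x,k}|\,\frac{\ell^3\,dx\,dk}{(2\pi)^3}\Bigr)\Pi' .
\]
Only $2r<|k|<1+r$ contributes. We have $\Phi(u)=\Pi'\tilde u\Pi'$ with $\tilde u:=u*\varphi^2$. For $b=b(k)$ we have
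$\Phi(b)=(b*\nu)\Pi'$, where $\nu$ is a radial probability density supported in $|k|\le r$.

Let $\varpi':=\Xi^{-1}(|k|-r^2/|k|)_+$. For $|k|>3r$, the Cauchy--Schwarz inequality and Newton's theorem give
$\varpi'*\nu\le\Xi^{-1}(\sqrt{|k|^2+r^2}-r^2/|k|)\le\varpi_0$. Put
\[
 b:=y_{\varpi'(k)}(u(x)^2),\qquad s:=\varpi'+b,\qquad M:=\Phi(b),\qquad S:=\varpi_0+M\ge\Phi(s).
\]
For real $b'$, the matrix with diagonal entries $s$, $b'^2/s$ and off-diagonal entries $b'$ is
non-negative. Applying $\Phi$ and taking the Schur complement gives $\Phi(b')S^{-1}\Phi(b')\le\Phi(b'^2/s)$. We use this for
$b'=b$ and $b'=u$. Since $b^2+u^2=2bs$, Lemma~\ref{lem:F}(b) yields
\[
 \sF(\varpi_0,\Pi'\tilde u\Pi')\le\Tr\Phi(b)\le2\ell^3\int f_{\varpi'}(u^2).
\]
The last step is the bathtub principle: $b$ is non-increasing in $|k|$, and $\mathbf 1_{3r<|k|<1}*\nu$ is at most $1$
with integral at most the volume of the unit ball. For $|k|\ge2r$, the bound $|\partial_zy_z(u^2)|\le u/2z$ gives
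$b-y_{\varpi_0}(u^2)\le Cr^2u/|k|^2$. For $|k|<2r$ we use $b\le u$. Hence $\int f_{\varpi'}(u^2)\le\int f_{\varpi_0}(u^2)+C/\ell$.

\emph{Step 2 (the edge of the band).} Take a Littlewood--Paley decomposition $\tilde u=\sum_{j\ge0}u_j$ with $\hat u_j$
supported in $|p|\le2^j$. Only $2^j\le\ell$ occurs, and $\|u_j\|_1\le C4^{-j}$ by Lemma~\ref{lem:LDA}(c). Apply
Lemma~\ref{lem:BS} with $q=1$ and $R=2^j$. As $u_j$ is band-limited, $\sum_\square\sup_\square|u_j|\le C8^j\|u_j\|_1\le C2^j$. The
momentum sums for $\sup|\Pi_\ell-\Pi'|$ and for the oscillation of $\Pi'$ are at most $C(\ell/2^j)^2$. Thus
\[
 \|\tilde u\Pi_\ell-\Pi'\tilde u\Pi'\|_{\fS_1}\le\|\tilde u(\Pi_\ell-\Pi')\|_{\fS_1}+\|[\Pi',\tilde u]\|_{\fS_1}\le C\ell^2 .
\]
Finally, $T(\tilde u)\le T(u)$ and $1-C/\ell\le\|\tilde u\|_2^2\le1$. Use $\tilde u/\|\tilde u\|_2$ as a trial function and apply
Lemma~\ref{lem:F}(a),(c).
\end{proof}

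\section{Removal of the paramagnetic term}\label{sec:para}

In this section and the next we fix
\[
 K:=\eps^{-19/20},\qquad m:=\mu K,\qquad\omega:=\omega_0+m,\qquad\kappa:=\eps^{3/4},\qquad\eta:=\eps^{11/20},
\]
and an open cube $Q$ of side $\eps^{-2}$. A superscript or subscript $Q$ denotes the form restriction to
$H^1_0(Q)$, and $\lambda_1$ denotes the lowest eigenvalue. Define
\begin{equation}\label{eq:sT}
 \sT:=\frac{p^2}2-\frac\eta2\,\frac{p^4}{p^2+\kappa^2}
 =\frac{1-\eta}2p^2+\frac{\eta\kappa^2}2\Bigl(1-\frac{\kappa^2}{p^2+\kappa^2}\Bigr),\qquad
 W(a):=\lambda_1\bigl(\sT_Q+\tfrac12|a|^2\bigr).
\end{equation}

\subsection{Statement}
\begin{proposition}\label{prop:para}
$\inf\sigma(h_{\omega_0})\ge(1-C\eps^{21/20})\inf\sigma(\Hf^\omega+W)-C\eps^4$.
\end{proposition}

\subsection{Tools}
We use the Feynman--Kac formula of \cite{Hi1}, in the Dirichlet form of \cite[Theorem~1.1]{Ma}. It holds
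for every non-zero dispersion $\omega'$. Let $a_s$ be the stationary Gaussian Markov process with covariance
$\mu\Pi\ee^{-|s-s'|\omega'}/2\omega'$. Let $\mathsf W_t$ be Wiener measure on the paths $\gamma:[0,t]\to Q$, with Lebesgue measure
for the starting point. Then
\[
 \langle\Psi,\ee^{-th^Q_{\omega'}}\Psi'\rangle=\int\mathsf W_t(d\gamma)\,
 \mathbb E\bigl[\overline{\Psi(\gamma_0,a_0)}\,\ee^{iJ}\,\Psi'(\gamma_t,a_t)\bigr],\qquad J=\int_0^ta_s(\gamma_s)\cdot d\gamma_s .
\]
For fixed $\gamma$, the variable $J$ is centred and jointly Gaussian with the process, and
\begin{equation}\label{eq:var}
 \Var J=\mu\int_\R dz\int_{|k|<1}\frac{dk}{(2\pi)^4}\,
 \frac{\bigl|P_\perp(k)\int_0^t\ee^{i(zs+k\cdot\gamma_s)}d\gamma_s\bigr|^2}{z^2+\omega'(k)^2}.
\end{equation}

\begin{lemma}\label{lem:FK}
(a) $\inf\sigma(h^Q_{\omega'})$ decreases when $\omega'$ increases.

(b) There are normalized states $\Psi_t$ whose energies tend to $\inf\sigma(h_{\omega'}^Q)$ as $t\to\infty$ and which satisfy
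$\langle\Psi_t,\ee^X\Psi_t\rangle\le\ee^{\frac12\Var X}$ for every real linear functional $X$ of the field. The variance is
taken in the vacuum.
\end{lemma}

\begin{proof}
Write $h=h^Q_{\omega'}$, $Z_t:=\langle1,\ee^{-th}1\rangle=\int\ee^{-\frac12\Var J}d\mathsf W_t$ and $E':=-\lim t^{-1}\log Z_t$. Then $E'$ is the
bottom of the support of the spectral measure of the vector $1$. We claim that $E'=\inf\sigma(h)$. Let
$\Psi=\varphi\otimes\ee^{iX}$ with $|\varphi|\le1$, and let $0<s<1$. Since $\Var(J+X_t-X_0)\ge(1-s)\Var J-C_X/s$, H\"older's inequality
gives $\langle\Psi,\ee^{-th}\Psi\rangle\le C_{X,s}|Q|^sZ_t^{1-s}$. Thus the spectral measure of $\Psi$ is supported in $[E',\infty)$.
These vectors are total, which proves the claim. Part (a) now follows from \eqref{eq:var}.

For (b) take $\Psi_t:=Z_{2t}^{-1/2}\ee^{-th}1$, whose energy tends to $E'$. By the Markov property and
truncation of $\ee^X$,
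\[
 \langle\Psi_t,\ee^X\Psi_t\rangle=Z_{2t}^{-1}\int\mathbb E\bigl[\ee^{X_t+iJ}\bigr]d\mathsf W_{2t},
\]
and $|\mathbb E\,\ee^{X_t+iJ}|=\ee^{\frac12\Var X-\frac12\Var J}$.
\end{proof}

\begin{lemma}\label{lem:curl}
Let $G$ be a real smooth field on $\bar Q$, $a=\curl G$, $\psi\in H^1_0(Q)$ and $\phi=|\psi|$. Then
\[
 \int|(p+a)\psi|^2\ge\int(1-4|G|^2)|\nabla\phi|^2+\int|a|^2\phi^2 .
\]
\end{lemma}

\begin{proof}
With $j=\operatorname{Im}\bar\psi\nabla\psi$ we have $|(p+a)\psi|^2=|\nabla\psi|^2+2a\cdot j+|a|^2\phi^2$. Integration by parts, first for
$\psi\in C_c^\infty(Q)$, gives $\int a\cdot j=\int G\cdot\operatorname{Im}(\nabla\bar\psi\times\nabla\psi)$. Where $\psi\ne0$, write
$\nabla\psi=(\psi/\phi)(\nabla\phi+iY)$ with real $Y$. There $\operatorname{Im}(\nabla\bar\psi\times\nabla\psi)=2\nabla\phi\times Y$, and
\[
 |\nabla\phi|^2+|Y|^2+4G\cdot(\nabla\phi\times Y)\ge(1-4|G|^2)|\nabla\phi|^2 .
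\]
On $\{\psi=0\}$ the gradients vanish almost everywhere.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:para}}
IMS localization \cite[Lemma~8.2]{F1} costs a constant times the inverse square of the side of $Q$. With
Lemma~\ref{lem:FK}(a) this gives $\inf\sigma(h_{\omega_0})\ge\inf\sigma(h^Q_\omega)-C\eps^4$. We estimate the energy of a state
$\Psi=\Psi_t$ of Lemma~\ref{lem:FK}(b) for the dispersion $\omega$.

\emph{Step 1 (large fields).} Let $\kappa_0:=\eps^{3/20}$, $\mathsf s^2:=\eps^{9/10}$, and
\[
 G:=\curl(-\Delta)^{-1}a,\qquad G_2:=\curl(\kappa_0^2-\Delta)^{-1}a,\qquad G_1:=G-G_2 .
\]
Then $\curl G=a$. Since $\omega\ge\mu K$, the vacuum variances of $a$, $G_2$ and their gradients are at most $C/K$.
Those of $G_1$ and $\nabla G_1$ are at most
\[
 \frac CK\int\frac{\kappa_0^4\,dk}{|k|^2(|k|^2+\kappa_0^2)^2}\le\frac{C\kappa_0}K .
\]
Let $\mathcal N$ be the event that $\sup_Q|G_1|^2>\mathsf s^2\kappa_0$ or $\sup_Q|G_2|>\mathsf s$, and put
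\[
 R(a):=\mathbf 1_{\mathcal N}\sup_Q|a|^2+\int_{\R^3}\mathbf 1_{\{|a(x)|>\mathsf s\}}|a(x)|^2\ee^{-\kappa\dist(x,Q)}dx .
\]
By Lemma~\ref{lem:FK}(b), $\langle|X|^n\rangle_\Psi\le C_n(\Var X)^{n/2}$ for linear functionals $X$. We also have
$\sup_Q|v|^n\le C_n\int_Q(|v|^n+|\nabla v|^n)$ for $n>3$, and $K\mathsf s^2=\eps^{-1/20}$. Chebyshev's inequality with a large fixed
$n$ therefore gives $\langle R\rangle_\Psi\le C\eps^4$.

\emph{Step 2 (a fixed field).} Let $a\notin\mathcal N$, $\psi\in H^1_0(Q)$ and $\phi=|\psi|$. Put
\[
 \phi_1:=\kappa^4(p^2+\kappa^2)^{-2}\phi=\frac{\kappa^3}{8\pi}\ee^{-\kappa|\cdot|}*\phi,\qquad\phi_2:=\phi-\phi_1,\qquad
 T_{\rm h}:=\frac12\Bigl\langle\phi,\frac{p^4}{p^2+\kappa^2}\phi\Bigr\rangle .
\]
Then
\[
 |\nabla\phi_1|\le\kappa\phi_1,\qquad\phi_1(x)^2\le\ee^{-\kappa\dist(x,Q)}\|\phi\|_2^2,\qquad
 \|\nabla\phi_2\|_2^2+\kappa^2\|\phi_2\|_2^2\le8T_{\rm h}.
\]
The kernel of the map $a\mapsto G_2$ is bounded by $(1+\kappa_0|x|)\ee^{-\kappa_0|x|}/4\pi|x|^2$. Since
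$\phi_1(x)\le\ee^{\kappa|x-y|}\phi_1(y)$ and $\kappa\le\kappa_0/2$, Young's inequality gives $\|G_2\phi_1\|_2\le C\kappa_0^{-1}\|a\phi_1\|_2$.
Splitting according to whether $|a|\le\mathsf s$, we find
\[
 \|a\phi_1\|_2^2\le2\|a\phi\|_2^2+2\mathsf s^2\|\phi_2\|_2^2+R\|\phi\|_2^2 .
\]
Consequently
\begin{align*}
 2\int|G|^2|\nabla\phi|^2&\le4\mathsf s^2\kappa_0\|\nabla\phi\|_2^2+8\mathsf s^2\|\nabla\phi_2\|_2^2+8\kappa^2\|G_2\phi_1\|_2^2\\
 &\le C\mathsf s^2\kappa_0\,T(\phi)+C\kappa^2\kappa_0^{-2}\|a\phi\|_2^2+C\mathsf s^2\kappa_0^{-2}\,T_{\rm h}+R\|\phi\|_2^2 .
\end{align*}
The three coefficients are $C\eps^{21/20}$, $C\eps^{6/5}$ and $C\eps^{3/5}\le\eta/2$. By Lemma~\ref{lem:curl},
\[
 \tfrac12\|(p+a)\psi\|_2^2\ge\bigl[(1-C\eps^{21/20})W(a)-R(a)\bigr]\|\psi\|_2^2 .
\]
For $a\in\mathcal N$ the same bound follows from the diamagnetic inequality and the first term of $R$.

\emph{Step 3.} Apply this to $\psi=\Psi(\cdot,a)$, and let $n(a):=\|\Psi(\cdot,a)\|_2$. Since $\Hf^\omega$ is given by a Dirichlet
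form, $\langle n,\Hf^\omega n\rangle\le\langle\Psi,\Hf^\omega\Psi\rangle$. So the energy of $\Psi$ is at least
$(1-C\eps^{21/20})\inf\sigma(\Hf^\omega+W)-C\eps^4$. Let $t\to\infty$. \qed

\section{A Gaussian Born--Oppenheimer lower bound}\label{sec:BO}

\subsection{Statement}
\begin{proposition}\label{prop:BO}
$\inf\sigma(\Hf^\omega+W)\ge P(\omega_0+2m)-C\eps^{61/20}$.
\end{proposition}

\subsection{Tools}
By \eqref{eq:sT}, $\sT\ge p^2/4$, and $-\sT$ generates a Brownian motion with compound Poisson jumps. In
particular its resolvent preserves positivity and dominates that of $\sT_Q+V$ pointwise when $V\ge0$. Recall
from \eqref{eq:Dmass} and Proposition~\ref{prop:upper} that $P(\omega')\le C\eps^2$ for all $\omega'\ge\omega_0$.

\begin{lemma}\label{lem:smooth}
For a dispersion $\omega'\ge\omega_0$ and normalized $\phi\ge0$,
\[
 \cI:=\langle\phi,\sT\phi\rangle+\tfrac12\sF(\omega',\sqrt\mu\,\phi\Pi)\ge P(\omega')-C\eps^{61/20}.
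\]
\end{lemma}

\begin{proof}
We may assume $\cI\le C\eps^2$. Let $\phi':=\bigl(1-\eta p^2/(p^2+\kappa^2)\bigr)\phi$. Then $T(\phi')\le\langle\phi,\sT\phi\rangle$. Since $\phi'$ is an
average of translates of $\phi$, convexity and translation invariance show that replacing $\phi$ by $\phi'$ does
not increase $\sF$. By Lemma~\ref{lem:F}(a), $\cI\ge\|\phi'\|_2^2P(\omega')$. Finally
$\|\phi'\|_2^2\ge1-2\eta\kappa^{-2}\|\nabla\phi\|_2^2\ge1-C\eps^{21/20}$.
\end{proof}

\begin{lemma}\label{lem:well}
There is an absolute constant $c_0>0$ such that for bounded $V\ge0$, every unit cube $\square$ and every $\lambda>0$,
\[
 \lambda_1(\sT_Q+V-c_0\mathbf 1_\square)\ge\min\{\lambda_1(\sT_Q+V),\lambda\}-C\lambda^{3/2}.
\]
\end{lemma}

\begin{proof}
Suppose that the left side is at most $\lambda$, and let $\phi\ge0$ be the normalized ground state. The eigenvalue
equation gives $\phi\le(\sT+\lambda)^{-1}(2\lambda\phi+c_0\mathbf 1_\square\phi)$ pointwise. From $\sT\ge p^2/4$ we get
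$\|\mathbf 1_\square(\sT+\lambda)^{-1}\|_{\fS_2}\le C\lambda^{-1/4}$ and $\|\mathbf 1_\square(\sT+\lambda)^{-1}\mathbf 1_\square\|\le C$. For small $c_0$ it follows that
$\|\mathbf 1_\square\phi\|_2\le C\lambda^{3/4}$. Use $\phi$ as a trial function for $\sT_Q+V$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:BO}}
Let $\tau:=\eps^{-7/2}$ and write $\Hf=\Hf^\omega$. The Feynman--Kac formula for the process killed outside $Q$ gives a
finite measure $\mathsf P$ on the occupation measures $L$ of loops of duration $\tau$ in $Q$, such that for bounded
$V\ge-c_0$,
\begin{equation}\label{eq:loop}
 \int\ee^{-\int V\,dL}\,\mathsf P(dL)=\Tr\ee^{-\tau(\sT_Q+V)}\le C|Q|\,\ee^{-(\tau-1)\lambda_1(\sT_Q+V)} .
\end{equation}
The inequality uses $\Tr\ee^{-(\sT_Q+V)}\le C|Q|$.

\emph{Step 1 (reduction to one time step).} Define
\[
 \Theta:=\sup_M\ \ee^{-\tau\langle\psi_M,\Hf\psi_M\rangle}\int\bigl\|\ee^{-\frac12\int|a|^2dL}\psi_M\bigr\|\,\mathsf P(dL).
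\]
We claim that
\begin{equation}\label{eq:Theta}
 \inf\sigma(\Hf+W)\ge-\tau^{-1}\log\Theta .
\end{equation}
Let $\mathcal T:=\ee^{-\tau\Hf/2}\ee^{-\tau W}\ee^{-\tau\Hf/2}$. Then $\ee^{-\tau W}\le\|\mathcal T\|\ee^{\tau\Hf}$, so operator monotonicity of the logarithm
gives $\inf\sigma(\Hf+W)\ge-\tau^{-1}\log\|\mathcal T\|$ (Segal's lemma). The operator $\mathcal T$ is self-adjoint and preserves
positivity, and bounded functions are dense. Hence
\[
 \|\mathcal T\|=\lim_n\langle1,\mathcal T^n1\rangle^{1/n}\le\limsup_n\Theta_n^{1/n},\qquad
 \Theta_n:=\sup_M\bigl\|(\ee^{-\tau W}\ee^{-\tau\Hf})^n\psi_M\bigr\| .
\]
By Mehler's formula, $\ee^{-\tau\Hf}\psi_M=\theta\psi_{M'}$ with $\theta>0$ and the non-negative trace class operator
\[
 M'=\ee^{-\tau\omega}M^{1/2}\Bigl(1+M^{1/2}\frac{1-\ee^{-2\tau\omega}}{2\omega}M^{1/2}\Bigr)^{-1}M^{1/2}\ee^{-\tau\omega}.
\]
Jensen's inequality applied to $1=\theta^2\|\ee^{\tau\Hf}\psi_{M'}\|^2$ gives $\theta\le\ee^{-\tau\langle\psi_{M'},\Hf\psi_{M'}\rangle}$. Next, the identity in
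\eqref{eq:loop} gives the pointwise bound
\[
 \ee^{-\tau W}\psi_{M'}\le\int\ee^{-\frac12\int|a|^2dL}\,\psi_{M'}\,\mathsf P(dL),
\]
and the integrand is a multiple of the Gaussian state $\psi_{M'+\mu\Pi L\Pi}$. Positivity and Minkowski's
inequality now yield $\Theta_{n+1}\le\Theta\,\Theta_n$. This proves \eqref{eq:Theta}.

\emph{Step 2 (linearization).} Fix $M$, and put $S:=\omega+M$ and $E_M:=\langle\psi_M,\Hf\psi_M\rangle$. Let $\square$ run over the
unit lattice cubes which meet $Q$. Sobolev's inequality on these cubes and the bound $|k|<1$ give
\[
 \Pi L\Pi\le N(L):=C_0\max_\square L(\square)
\]
with an absolute constant $C_0$. Say that $L$ is of class $n\in\{0,1,\dots\}$ if $nK\le N(L)<(n+1)K$. For such $L$ the
operator $C_L:=\mu\Pi L\Pi$ satisfies $C_L\le(n+1)m$, and therefore
\[
 \log\det(1+S^{-1}C_L)=\int_0^1\Tr C_L(S+sC_L)^{-1}ds\ge\Tr C_L\bigl(S+(n+1)m\bigr)^{-1}.
\]
A Gaussian integration and \eqref{eq:gauss} give
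\begin{equation}\label{eq:lin}
 \bigl\|\ee^{-\frac12\int|a|^2dL}\psi_M\bigr\|=\det(1+S^{-1}C_L)^{-1/4}\le\ee^{-\int V_n\,dL}.
\end{equation}
Here $V_n(x)\ge0$ is the expectation of $\frac12|a(x)|^2$ in the Gaussian state with the same $M$, but for the
dispersion $\omega^{(n)}:=\omega_0+(n+2)m$. By \eqref{eq:gauss}, the field energy of that state is at most $E_M$. So
Lemmas~\ref{lem:F}(b) and~\ref{lem:smooth} give
\begin{equation}\label{eq:prod}
 \lambda_1(\sT_Q+V_n)+E_M\ge P(\omega^{(n)})-C\eps^{61/20}.
\end{equation}

\emph{Step 3 (summing the classes).} Put $P_0:=P(\omega^{(0)})$. By \eqref{eq:loop}, \eqref{eq:lin} and \eqref{eq:prod}, class
$0$ contributes to $\Theta$ at most $C|Q|\exp\bigl(-(\tau-1)(P_0-C\eps^{61/20})\bigr)$.

On class $n\ge1$ we insert the inequality $1\le\ee^{-c_0nK/C_0}\sum_\square\ee^{c_0L(\square)}$. By Lemma~\ref{lem:well} with
$\lambda=C\eps^2$ and by \eqref{eq:prod},
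\[
 \lambda_1(\sT_Q+V_n-c_0\mathbf 1_\square)+E_M\ge P(\omega^{(n)})-C\eps^3\ge P_0-CnK\eps^4-C\eps^3 .
\]
For the last step, $P(\omega^{(n)})\ge D(\omega_0)-CnK\eps^4$ by Proposition~\ref{prop:GT} and \eqref{eq:Dmass}, while
$D(\omega_0)\ge P_0-C\eps^3$ by Proposition~\ref{prop:upper}. So class $n$ contributes at most
\[
 C|Q|^2\ee^{-(\tau-1)P_0}\exp\bigl(-c_0nK/C_0+C\tau\eps^4nK+C\tau\eps^3\bigr).
\]
Since $\tau\eps^4=\eps^{1/2}$ and $\tau\eps^3=\eps^{-1/2}\ll K$, the last factors sum to at most $1$ over $n\ge1$. Thus
\[
 \Theta\le C\eps^{-12}\exp\bigl(-(\tau-1)(P_0-C\eps^{61/20})\bigr).
\]
As $\tau^{-1}\log(1/\eps)\ll\eps^{61/20}$, the proposition follows from \eqref{eq:Theta}. \qed

\section{The surface term}\label{sec:surface}

In this section $\Pi$ stands for $\Pi_\ell$, and $\Pi^\perp=1-\Pi$.

\subsection{A two-term trace formula}
For bounded integrable $\rho\ge0$ and $g(0)=0$ define
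\begin{gather*}
 \Delta_\ell(g,\rho):=\Tr g(\Pi\rho\Pi)-\Tr\Pi g(\rho)\Pi,\qquad
 \cB(g,\rho):=\frac1{8\pi^4}\iint\frac{U_g(\rho(x),\rho(y))}{|x-y|^4}\,dx\,dy,\\
 U_g(s,t):=\int_0^1\frac{g((1-\theta)s+\theta t)-(1-\theta)g(s)-\theta g(t)}{\theta(1-\theta)}\,d\theta .
\end{gather*}
Both are linear in $g$ and non-negative for concave $g$. For $\Delta_\ell$ this is Berezin's inequality, which
is Jensen's inequality in an eigenbasis of $\Pi\rho\Pi$. For $g=\sqrt{\cdot}$, the substitution
$r^2=(1-\theta)s^2+\theta t^2$ gives
\begin{equation}\label{eq:U}
 U_{\sqrt\cdot}(s^2,t^2)=\int_s^t\frac{2r(t-s)\,dr}{(r+s)(r+t)}=2\,\mathsf j(s,t),\qquad\text{so}\qquad\cB(\sqrt\cdot,u_*^2)=2b_* .
\end{equation}

\begin{lemma}\label{lem:szego}
Let $\rho_\ell\ge0$ be integrable and uniformly bounded. Suppose that $\rho_\ell\to\rho$ in $H^1$, where $\rho$ is continuous
with compact support. If $g\in C^2[0,\infty)$ and $g(0)=0$, then $\ell^{-2}\Delta_\ell(g,\rho_\ell)\to\cB(g,\rho)$ as $\ell\to\infty$.
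\end{lemma}

\begin{proof}
Constants in this proof may depend on $g$, $\rho$ and the uniform bound. If $|g''|\le2\theta$ on an interval
$[0,t_0]$ containing the ranges, then $\pm g-\theta t^2$ are concave there. Hence
$|\Delta_\ell(g,\rho_\ell)|\le\theta\Delta_\ell(-t^2,\rho_\ell)$, and likewise for $\cB$. By polynomial approximation it suffices to
treat $g=t^n$.

\emph{Step 1 (a fixed smooth density).} Let $\rho_\ell=\rho\in C_c^\infty$. In Fourier variables,
\[
 \Delta_\ell(t^n,\rho)=\int d\lambda(p_1,\dots,p_n)\int\frac{dp}{(2\pi)^3}\Bigl[\tr\prod_{j=1}^n\Pi(p+s_j)-\tr\Pi(p)\Bigr].
\]
Here $s_j=p_1+\dots+p_j$, and $d\lambda=(2\pi)^{3-3n}\delta(s_n)\prod_j\hat\rho(p_j)dp_j$ is symmetric. Let $s:=\max_j|s_j|$. Since
$\tr P_\perp\nabla P_\perp=0$, we have $\tr\prod_jP_\perp(p+s_j)=2+O(\min\{1,s^2/|p|^2\})$. The error contributes $O(\ell s^2)$ to the
inner integral. The volume of the intersection of the shifted balls falls short of that of one ball by
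$\ell^2\int_{S^2}\max_j(\nu\cdot s_j)\,d\nu+o(\ell^2)$, and by at most $C\ell^2s$. Dominated convergence gives
\[
 \ell^{-2}\Delta_\ell(t^n,\rho)\to-\frac2{(2\pi)^3}\int d\lambda\int_{S^2}\max_j(\nu\cdot s_j)\,d\nu .
\]
Kac's identity \cite{Kac} states that $\max(0,\nu\cdot s_1,\dots,\nu\cdot s_n)$ and $\sum_jj^{-1}(\nu\cdot s_j)_+$ have the same average
over the permutations of the $p_j$. Also $s_n=0$ and $\int_{S^2}(\nu\cdot s_j)_+d\nu=\pi|s_j|$. So the limit is
\begin{equation}\label{eq:Bn}
 -\frac1{4\pi^2}\sum_{j=1}^{n-1}\frac1j\bigl\langle\rho^j,|p|\,\rho^{n-j}\bigr\rangle=\cB(t^n,\rho).
\end{equation}
The equality follows from
\[
 \langle v,|p|w\rangle=\frac1{2\pi^2}\iint\frac{(v(x)-v(y))(w(x)-w(y))}{|x-y|^4}\,dx\,dy
\]
and from $U_{t^n}(s,t)=-\sum_{j=1}^{n-1}j^{-1}(s^j-t^j)(s^{n-j}-t^{n-j})$, which one checks by comparing coefficients.

\emph{Step 2 (approximation).} The symbol satisfies $\int|\Pi(p+s)-\Pi(p)|^2dp\le C\ell^2|s|$. Hence
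$\|\Pi^\perp v\Pi\|_{\fS_2}\le C\ell\|v\|_{H^1}$. Telescoping gives
\[
 -\Delta_\ell(t^n,\rho_\ell)=\sum_{j=1}^{n-1}\Tr\bigl[(\Pi^\perp\rho_\ell\Pi)(\rho_\ell\Pi)^{n-1-j}(\Pi\rho_\ell^j\Pi^\perp)\bigr].
\]
Let $\rho'\in C_c^\infty$ be a mollification of $\rho$. Replacing $\rho_\ell$ by $\rho'$ in the two outer factors costs
$C\ell^2\max_j\|\rho_\ell^j-\rho'^j\|_{H^1}$. Next replace it in the middle factors, from right to left. Each
replacement costs at most $C\ell\|(\rho_\ell-\rho')\Gamma\|_{\fS_2}$, with $\Gamma$ of the form $\Pi(\rho'\Pi)^i\rho'^j\Pi^\perp$.

We have $\|\Gamma\|_{\fS_2}\le C\ell$. Moreover $\Gamma^*\delta_x=\Pi^\perp\rho'^j\Pi\zeta_x$, where $|\hat\zeta_x|\le C_{\rho'}$ uniformly in $x$ and $\ell$. Its
Fourier transform is therefore bounded by $C_{\rho'}\int|\widehat{\rho'^j}(s)|\,|\Pi(p)-\Pi(p-s)|\,ds$. Thus
$\|\Gamma^*\delta_x\|_2\le C_{\rho'}\ell$, and
\[
 \|(\rho_\ell-\rho')\Gamma\|_{\fS_2}\le C_{\rho'}\ell\,\|\rho_\ell-\rho\|_2+C\ell\,\|\rho-\rho'\|_\infty .
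\]
Since $\rho_\ell^j\to\rho^j$ in $H^1$, we conclude that
\[
 \limsup_\ell\ell^{-2}\bigl|\Delta_\ell(t^n,\rho_\ell)-\Delta_\ell(t^n,\rho')\bigr|\le C\max_{j<n}\|\rho^j-\rho'^j\|_{H^1}+C\|\rho-\rho'\|_\infty .
\]
Let $\rho'\to\rho$ and use \eqref{eq:Bn}.
\end{proof}

\subsection{The product state energy to second order}
\begin{proposition}\label{prop:second}
If $\ell\to\infty$ and $0<\delta=o(1/\ell)$, then both $\cP_\ell(0)$ and $\cP_\ell(\delta)$ equal $\cE(\infty)+(b_*+o(1))/\ell$.
\end{proposition}

\begin{proof}
Since $\cP_\ell(\delta)\le\cP_\ell(0)$, we need an upper bound on $\cP_\ell(0)$ and a lower bound on $\cP_\ell(\delta)$. Note that
$\Tr\Pi v\Pi=2\beta\ell^3\int v$.

\emph{Upper bound.} Let $u=u_*$, which is $C^{1,1}$ with compact support. Put $B:=\Pi u\Pi$ and $Y:=\Pi^\perp u\Pi$. Then
$\Pi u^2\Pi=B^2+Y^*Y$, so $\sF(0,u\Pi)=\Tr B+\sF(B,Y)$. It suffices to show that
\begin{equation}\label{eq:goal}
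 \limsup\ell^{-2}\sF(B,Y)\le2b_* .
\end{equation}
Let $\chi:=\mathbf 1_{|p|<\ell}$. The operators $Y_1:=(1-\chi)u\Pi$ and $Y_2:=(\chi-\Pi)u\Pi$ have orthogonal ranges, so
$\sF(B,Y)\le\sF(B,Y_1)+\sF(B,Y_2)$.

We first treat $Y_2$. The projection $\chi-\Pi$ is longitudinal, and
$\operatorname{div}(u\Pi v)=2\nabla\sqrt u\cdot\sqrt u\,\Pi v$. Since $\sqrt u\,\Pi(B+\theta)^{-1}\Pi\sqrt u\le1$ for all $\theta>0$, Lemma~\ref{lem:F}(a) gives
\[
 \sF(B,Y_2)\le2\bigl\|\chi|p|^{-1}\nabla\sqrt u\bigr\|_{\fS_2}^2\le C\ell .
\]

For $Y_1=[u,\chi]\Pi$ we use the Littlewood--Paley pieces of $u$, which satisfy $|u_j(x)|\le C4^{-j}(1+|x|)^{-5}$.
Apply Lemma~\ref{lem:BS} with $q=3/4$. Use $R=2^j$ for each $2^j\le\ell$, and $R=\ell$ for the sum of the other pieces.
This gives
\[
 \|Y_1\|_{\fS_{3/4}}^{3/4}\le C\sum_{2^j\le\ell}8^j4^{-3j/4}(\ell/2^j)^2+C\ell^{3/2}\le C\ell^2 .
\]
Fix $\theta\in(0,1)$ and split the integral defining $\sF(B,Y_1)$ at $z=\sqrt\theta$. For smaller $z$, drop $B$ and use
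$\log(1+x^2)\le Cx^{3/4}$. For larger $z$, use $z^2+(B+\theta)^2\le(1+2\sqrt\theta)(z^2+B^2)$. We obtain
\[
 \sF(B,Y_1)\le C\theta^{1/8}\ell^2+(1+2\sqrt\theta)\,\sF(B+\theta,Y).
\]
By Lemma~\ref{lem:F}(b), $\sF(B+\theta,Y)=\Delta_\ell(y_\theta,u^2+2\theta u)$. By Lemma~\ref{lem:szego} and \eqref{eq:U}, this quantity
divided by $\ell^2$ tends to
\[
 \frac1{4\pi^4}\iint\frac{\mathsf j(u(x)+\theta,u(y)+\theta)}{|x-y|^4}\,dx\,dy .
\]
The limit is at most $2b_*$, because $(\partial_s+\partial_t)\mathsf j=\log\frac{4st}{(s+t)^2}\le0$. Letting $\theta\downarrow0$ proves \eqref{eq:goal}.

\emph{Lower bound.} Choose $u_\ell$ with energy at most $\cP_\ell(\delta)+\ell^{-2}$. We may assume $\|u_\ell\|_\infty\le C$. Indeed,
for fixed $M$ in Lemma~\ref{lem:F}(b) the functional is a non-negative constant plus the form of
$\frac12p^2+V$, with bounded $V\ge0$. So $u_\ell$ can be taken to be a Dirichlet ground state in a large ball,
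with eigenvalue $\lambda\le C$, and then $u_\ell\le\ee^\lambda\ee^{\Delta/2}u_\ell\le C$.

The energy of $u_\ell$ equals
\[
 \Bigl[T(u_\ell)+\beta\int y_\delta(u_\ell^2)\Bigr]+\frac1{2\ell^3}\Delta_\ell(y_\delta,u_\ell^2).
\]
The last term is non-negative, and the sum is at most $\cE(\infty)+o(1)$ by the upper bound. By
Lemma~\ref{lem:LDA}(d), the bracket is at least $\cE(\infty)-o(1/\ell)$, and after translations $u_\ell\to u_*$ in $H^1$.
By boundedness, $u_\ell^2\to u_*^2$ in $H^1$. For fixed $\theta>\delta$ the function $y_\delta-y_\theta$ is concave, so
Lemma~\ref{lem:szego} gives
\[
 \liminf\ell^{-2}\Delta_\ell(y_\delta,u_\ell^2)\ge\lim\ell^{-2}\Delta_\ell(y_\theta,u_\ell^2)=\cB(y_\theta,u_*^2).
\]
As $\theta\downarrow0$ the right side increases to $\cB(\sqrt\cdot,u_*^2)=2b_*$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

Propositions~\ref{prop:para} and~\ref{prop:BO}, together with \eqref{eq:trial}, give
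\begin{equation}\label{eq:sandwich}
 P\bigl(\omega_0+2\mu\eps^{-19/20}\bigr)-C\eps^{61/20}\ \le\ \Lambda^{-2}E_0\ \le\ \Lambda^{-2}\ELL\ \le\ P(\omega_0).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
By Proposition~\ref{prop:GT} and \eqref{eq:Dmass}, the left side of \eqref{eq:sandwich} is at least
$D(\omega_0)-C\eps^{61/20}$. By Proposition~\ref{prop:upper}, the right side is at most $D(\omega_0)+C\eps^3$. Divide by
$D(\omega_0)=\Lambda^{-2}\ELDA\asymp\eps^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
The hypotheses mean that $\ell\to\infty$ and $\Xi/\ell=(e^{12}\Lambda)^{1/7}\to\infty$. In particular $\eps=1/\ell$ eventually. On the
unit ball, $\ell^5(\omega_0+2\mu\eps^{-19/20})\le\delta:=\Xi^{-1}+2\ell^{-21/20}$, and $\delta=o(1/\ell)$. Since $\cP_\ell$ decreases with the
dispersion, \eqref{eq:sandwich} yields
\[
 \cP_\ell(\delta)-C\ell^{-21/20}\ \le\ \ell^2\Lambda^{-2}E_0\ \le\ \ell^2\Lambda^{-2}\ELL\ \le\ \cP_\ell(0).
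\]
By Proposition~\ref{prop:second}, both ends equal $\cE(\infty)+(b_*+o(1))/\ell$. Substitute $\ell^{-1}=(4\pi\alpha/\Lambda)^{1/7}$.
\end{proof}

\end{document}
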